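# The maximal implosion of a quasi-one-dimensional, attractive Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elongated attractive condensate is modeled by the focusing nonlinear Schrödinger equation (NLS) with a small dispersion parameter $\varepsilon$. For special analytic initial data, Tovbis and Hoefer predicted an implosion whose height stays bounded as $\varepsilon\to0$. We determine the strongest implosion possible when the initial state is prescribed only up to an error that vanishes with $\varepsilon$. For every bounded, continuous, nonnegative profile of finite mass, every point and every positive time, we find the exact maximal mass $m$ that can concentrate at that point at that time. It is an explicit integral of two travel times of the profile. The maximal height is $m/(2\varepsilon)$, and positive multi-soliton data attain both maxima. For the profile $\operatorname{sech}x$, a fraction $4/(3\pi)$ of the atoms can be gathered in one spike at the time of gradient catastrophe. We also characterize the profiles that can implode completely.

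## I. Introduction

Tovbis and Hoefer [1] identified a regime in which a cigar-shaped attractive Bose–Einstein condensate (BEC) is modeled by the one-dimensional semiclassical focusing NLS. Using the asymptotic theory of [2,3], they described how a hump steepens until a gradient catastrophe and then breaks into spikes. These spikes are three times as high as the background, as proved by Bertola and Tovbis [4]. The resulting density bound, which does not depend on $\varepsilon$, is what supports the one-dimensional approximation in [1].

A much stronger implosion is also known. Talanov's semicircular solution of the dispersionless equations shrinks to a point [5]. Suleimanov proposed its dispersive regularization [6], the rogue wave of infinite order of [7]. The work closest to ours is that of Buckingham, Jenkins and Miller [8]. They proved that multi-soliton approximations of Talanov's profile focus in this way, and argued that the behavior is not generic.

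The height of a multi-soliton is at most twice the sum of the imaginary parts of its eigenvalues, with equality when the solitons are synchronized [9,10]. The finite-gap analogue is in [11]. These results do not say whether a synchronized state can be reached in a given time from a given pulse. Sensitivity of the semiclassical limit to small changes of the data was studied in [12,13].

Here we solve the reachability problem for a general profile at rest. The profile may be asymmetric, may have many humps, and need not be analytic. We prove an upper bound for all nearby initial states, including those with radiation, and construct states that attain it. The upper bound uses subharmonicity of growth exponents, an idea familiar from [14]. The construction uses the positive determinant expansion of Lax and Levermore [15].

Section II describes the model and Sec. III states the results. Section IV treats the Jost solutions. The upper bound is proved in Sec. V, and the optimal solutions are constructed in Sec. VI. Energy estimates are collected in the Appendix.

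## II. The 1D model and its initial states

Consider $N$ atoms with scattering length $a_s<0$, transverse oscillator length $a_0$ and axial length $L$. The model of [1] is

$$
i\varepsilon q_t+\frac{\varepsilon^2}{2}q_{xx}+|q|^2q=0,\qquad \varepsilon^2=\frac{a_0^2}{2N|a_s|L}. \tag{1}
$$

With $q$ normalized to unit mass, the energy criterion of [1] for one-dimensional behavior is

$$
\frac{N|a_s|}{L}\|q\|_4^4=2p^2\varepsilon^2\|q\|_4^4\ll1,\qquad p=\frac{N|a_s|}{a_0}. \tag{2}
$$

All results below concern solutions of (1), and we do not normalize the mass unless we say so.

A *profile* is a bounded continuous function $A\ge0$ in $L^2(\mathbb R)$, not identically zero. Put $A_0=\sup A$ and $M=\int A^2$. A family of complex Schwartz initial data $q_0^\varepsilon$ is *near $A$* if

$$
\|q_0^\varepsilon-A\|_2\to0\quad(\varepsilon\to0),\qquad 
\sup_\varepsilon\big(\|q_0^\varepsilon\|_\infty+\varepsilon\|\partial_xq_0^\varepsilon\|_2\big)<\infty .
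$$

We write $q^\varepsilon$ for the solution and $M^\varepsilon$ for its mass.

Fix $x_0\in\mathbb R$ and $T>0$. For $0<\eta<A(x_0)$, the *well* $(x_-(\eta),x_+(\eta))$ is the component of $\{A>\eta\}$ that contains $x_0$. Define the travel times

$$
\tau_\pm(\eta)=\frac12\left|\int_{x_0}^{x_\pm(\eta)}\frac{dx}{\sqrt{A(x)^2-\eta^2}}\right|
$$

and set

$$
\boxed{\;m=m(x_0,T)=\frac{16}{\pi}\int_0^{A(x_0)}\eta^2\,\min\{T,\tau_-(\eta),\tau_+(\eta)\}\,d\eta .\;} \tag{3}
$$

## III. Summary of results

**Theorem.** *Let $A$ be a profile, $x_0\in\mathbb R$ and $T>0$.*

*(a) For every family near $A$ and every $\delta>0$,*

$$
\limsup_{\varepsilon\to0}\int_{|x-x_0|\le\delta}|q^\varepsilon(x,T)|^2dx\le m+8A_0^2\delta,
$$

$$
\limsup_{\varepsilon\to0}\ \varepsilon\max_{|x-x_0|\le\delta}|q^\varepsilon(x,T)|\le\frac m2+2A_0^2\delta .
$$

*(b) There are multi-soliton data with*

$$
0<q_0^\varepsilon\le2A_0,\qquad \|q_0^\varepsilon-A\|_2+\varepsilon\|\partial_xq_0^\varepsilon\|_2\to0,
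$$

*and numbers $\delta_\varepsilon\to0$, such that*

$$
\int_{|x-x_0|\le\delta_\varepsilon}|q^\varepsilon(x,T)|^2dx\to m,\qquad \varepsilon|q^\varepsilon(x_0,T)|\to\frac m2 .
$$

The main consequences are as follows.

- **Implosion is possible everywhere.** We have $m>0$ for every $T>0$ and every $x_0$ with $A(x_0)>0$. Thus a perturbation of vanishing mass and energy can produce a spike of height of order $1/\varepsilon$ at any such point and time.

- **The profile $\operatorname{sech}x$.** This is the case of zero initial velocity in [1]. At $x_0=0$ one finds $\tau_\pm=\pi/(4\eta)$, so
$$
m(0,T)=\begin{cases}\dfrac{16T}{3\pi},&T\le\pi/4,\\[2mm] 2-\dfrac{\pi^2}{24T^2},&T\ge\pi/4.\end{cases}
$$
For the unperturbed data, the catastrophe occurs at $T=1/2$ and the spikes have height $3\sqrt2$ [1]. For nearby data, the optimal spike at that time has height $4/(3\pi\varepsilon)$ and holds about $42\%$ of the mass.

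- **Complete implosion.** We have $m=M$ if and only if $A$ is symmetric about $x_0$, nonincreasing in $|x-x_0|$, and $T\ge\operatorname{ess\,sup}\tau_+$. This is proved at the end of Sec. V.

- **The Thomas–Fermi profile.** For $A=\sqrt{(1-x^2)_+}$ and $x_0=0$ we have $\tau_\pm=\pi/4$, so $m=M\min\{1,4T/\pi\}$. The threshold $\pi/4$ agrees with Talanov's focusing time [5,8]. No nearby data can implode completely sooner, and every later time is possible.

- **The one-dimensional criterion.** Let $M=1$. For the solutions in (b), the left side of (2) at time $T$ is at least $p^2m^3/6-o(1)$. For every family near $A$ it is at most $2p^2+o(1)$ at all times (see the Appendix). Hence (2) holds with a left side tending to zero for all nearby states only if $p\to0$. Lengthening the cloud at the value $p=1/2$ proposed in [1] does not achieve this.

## IV. Semiclassical limit of the Jost solutions

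Write $\lambda=\xi+i\eta\in\mathbb C^+$. The positive imaginary half-line is called *the axis*. Densities on $(0,\infty)$ are regarded as measures on it.

### A. Potentials

We use standard potential theory [16]. Let

$$
G(\lambda,\zeta)=\log\left|\frac{\lambda-\bar\zeta}{\lambda-\zeta}\right|,\qquad G\nu(\lambda)=\int G(\lambda,is)\nu(s)\,ds,
$$

so that $-\Delta G\nu=2\pi\nu$. For a function $w$ on $\mathbb C^+$ define

$$
I_r(w)=\frac{2r}{\pi}\int_0^\pi w(re^{i\vartheta})\sin\vartheta\,d\vartheta .
$$

Expansion in a sine series gives

$$
I_r(\eta)=r^2,\qquad I_r(\eta/|\lambda|^2)=1,\qquad I_r(G(\cdot,\zeta))=2\operatorname{Im}\zeta\,\min\{1,r^2/|\zeta|^2\}. \tag{4}
$$

The Poisson kernel with pole $\xi_0$ has $I_r=\pi^{-1}\min\{1,r^2/\xi_0^2\}$. By the Riesz representation, $I_r(w)$ is therefore nondecreasing in $r$ for every superharmonic $w\ge0$. Denote its limit by $I_\infty(w)$.

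A family of such functions with bounded $I_\infty$ is bounded, hence precompact, in $L^1_{\rm loc}(\mathbb C^+)$, and its limit points are superharmonic. Along a subsequence converging almost everywhere to $w$, Fatou's lemma gives

$$
I_r(w)\le\liminf I_r(w^\varepsilon)\quad\text{for almost every }r. \tag{5}
$$

For an interval $E$, introduce the WKB density of states

$$
\nu_E(\eta)=\frac\eta\pi\int_{E\cap\{A>\eta\}}\frac{dx}{\sqrt{A^2-\eta^2}},\qquad \nu=\nu_{\mathbb R}.
$$

Take square roots with nonnegative imaginary part. Then

$$
G\nu_E(\lambda)=\int_E\Big(\eta-\operatorname{Im}\sqrt{\lambda^2+A^2}\Big)dx,\qquad 4\int\eta\,\nu_E\,d\eta=\int_EA^2. \tag{6}
$$

Indeed, for fixed $x$ the first integrand vanishes on $\mathbb R$ and at infinity, and is harmonic off $i(0,A]$. Its $\xi$-derivative drops by $2\eta/\sqrt{A^2-\eta^2}$ across that segment. The integrand is at most $A^2/\eta$, so $G\nu_E$ is continuous in $\mathbb C^+$.

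### B. Jost solutions

We recall the following facts from [17]. Equation (1) is the compatibility condition of the Zakharov–Shabat system

$$
\varepsilon v_x=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}v \tag{7}
$$

and a linear equation in $t$ whose coefficients are polynomial in $\lambda$. With $\theta=\lambda x+\lambda^2t$, the two equations have common solutions $v_\pm=\varphi_\pm e^{\pm i\theta/\varepsilon}$. They are normalized by $\varphi_-\to(1,0)^{\mathsf T}$ as $x\to-\infty$ and $\varphi_+\to(0,1)^{\mathsf T}$ as $x\to+\infty$.

The vectors $\varphi_\pm$ are analytic in $\mathbb C^+$, continuous up to $\mathbb R$, and of unit length on $\mathbb R$. The function $a(\lambda)=\det(\varphi_-,\varphi_+)$ is independent of $x$ and $t$. On $\mathbb R$ we put $|b|=|\langle\varphi_-,\varphi_+\rangle|=\sqrt{1-|a|^2}$.

Let $M_-$ and $M_+$ be the masses to the left and right of $x$. Uniformly as $\lambda\to\infty$ in the closed half-plane,

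$$
\varphi_-=\begin{pmatrix}1\\0\end{pmatrix}+\frac1{2i\lambda}\begin{pmatrix}M_-/\varepsilon\\ \bar q\end{pmatrix}+O(\lambda^{-2}),\qquad
\varphi_+=\begin{pmatrix}0\\1\end{pmatrix}+\frac1{2i\lambda}\begin{pmatrix}q\\ M_+/\varepsilon\end{pmatrix}+O(\lambda^{-2}). \tag{8}
$$

Define $u_\pm=-\varepsilon\log|\varphi_\pm|$ and $u=-\varepsilon\log|a|$, which are superharmonic in $\lambda$. Equation (7) gives $\varepsilon\partial_x|\varphi_-|^2=-4\eta|\varphi_{-,2}|^2$, and a similar identity for $\varphi_+$. Together with (8), this yields

$$
u_\pm\ge0,\quad u_-+u_+\le u,\quad 0\le\mp\partial_xu_\pm\le2\eta,\quad I_\infty(u_\pm)=\frac{M_\pm}2,\quad I_\infty(u)=\frac{M^\varepsilon}2. \tag{9}
$$

The first lemma converts lower bounds for $u_\pm$ into upper bounds for the height. Let

$$
B=\frac1\pi\int_{\mathbb R}\log(1+|b|)\,d\xi .
$$

The Appendix shows that $\varepsilon B\to0$ for every family near $A$.

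**Lemma 1.** *For all $x$, $t$ and $r>0$,*

$$
\varepsilon|q(x,t)|\le \frac{M^\varepsilon}2-I_r(u_-+u_+)+\varepsilon B+\varepsilon r .
$$

*Proof.* Choose $|\omega|=1$ with $\omega q(x,t)=|q(x,t)|$, and put

$$
F=(\varphi_{-,1}-\bar\omega\varphi_{-,2})(\varphi_{+,2}-\omega\varphi_{+,1}).
$$

With $n=(1,-\omega)^{\mathsf T}/\sqrt2$, we have $|F|=2|\langle\varphi_-,n\rangle\langle\varphi_+,n\rangle|\le2|\varphi_-||\varphi_+|$. On $\mathbb R$,

$$
|F|\le|\langle\varphi_-,n\rangle|^2+|\langle\varphi_+,n\rangle|^2\le1+|b|,
$$

because $1+|b|$ is the largest eigenvalue of the Gram matrix of $\varphi_\pm$.

Let $P$ be the Poisson integral of $\log(1+|b|)$. Then $w=\varepsilon P-\varepsilon\log|F|$ is nonnegative and superharmonic, and $w\ge u_-+u_+-\varepsilon\log2$. By (8), $I_\infty(w)=\varepsilon B+M^\varepsilon/2-\varepsilon|q|$. The lemma follows from $I_r(w)\le I_\infty(w)$. ∎

**Lemma 2.** *For a family near $A$ and each fixed $x$, at $t=0$,*

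$$
u_-\to G\nu_{(-\infty,x)},\qquad u_+\to G\nu_{(x,\infty)},\qquad u\to G\nu\qquad\text{in }L^1_{\rm loc}(\mathbb C^+).
$$

*Proof.* Fix $\lambda\in\mathbb C^+\setminus i(0,A_0]$. For constant potentials $\alpha\in[0,A_0]$, the matrix in (7) has eigenvalues $\pm i\sqrt{\lambda^2+\alpha^2}$. It can be diagonalized with uniformly bounded condition number.

Approximate $A$ on $[-X,x]$ by a step function $\alpha$, and apply Gronwall's inequality in the eigenbasis on each step. Since $|\varphi_-(-X)|\le1$, we obtain

$$
u_-(x)\ge\int_{-X}^x\Big(\eta-\operatorname{Im}\sqrt{\lambda^2+\alpha^2}\Big)dx'-C_\lambda\|q_0^\varepsilon-\alpha\|_{L^1(-X,x)}-O(\varepsilon).
$$

Let $\varepsilon\to0$, then $\alpha\to A$, then $X\to\infty$. This gives $\liminf u_-\ge U:=G\nu_{(-\infty,x)}$.

Any limit point $w$ of $u_-$ therefore satisfies $w\ge U$. On the other hand, (4)–(6) and (9) give

$$
I_r(w)\le\frac12\int_{-\infty}^xA^2=I_r(U)\quad\text{for almost every }r>A_0 .
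$$

Hence $w=U$ for $|\lambda|>A_0$. The difference $w-U$ is nonnegative and superharmonic on the connected set $\mathbb C^+\setminus i(0,A_0]$, so it vanishes there by the minimum principle.

The proof for $u_+$ is the same. For $u$, start from $u\ge u_-+u_+$ and repeat the last argument. ∎

## V. The upper bound

Translate so that $x_0=0$, and write $\nu_-=\nu_{(-\infty,0)}$ and $\nu_+=\nu_{(0,\infty)}$. Define

$$
\mu(\eta)=\frac{2\eta}{\pi}\min\{T,\tau_-,\tau_+\}\quad(0<\eta<A(0)),
$$

and $\mu=0$ otherwise. Then $m=8\int\eta\mu\,d\eta$.

Given any sequence $\varepsilon\to0$, pass to a subsequence along which $u_\pm(0,T,\cdot)\to w_\pm$ in $L^1_{\rm loc}$ and almost everywhere. By (9) and Lemma 2, $0\le w_\pm\le G\nu$, so these superharmonic functions are locally bounded. Set

$$
d_\pm=G\nu_\pm-w_\pm,\qquad h=2T\xi\eta,\qquad P_x=\int_x^0\operatorname{Im}\sqrt{\lambda^2+A(s)^2}\,ds .
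$$

The dynamics enters only through the next lemma.

**Lemma 3.** *For every real $x$, the function*

$$
\Lambda_x=\max\{d_-+h+P_x,\ d_+-h-P_x\}
$$

*satisfies $\Delta\Lambda_x\ge0$ in $\mathbb C^+$.*

*Proof.* Let $W(\lambda)$ be the transfer matrix of the Lax pair from the space-time point $(x,0)$ to $(0,T)$. It is entire in $\lambda$, so $\varepsilon\log\|W\|$ is subharmonic.

Put $\rho_\pm=|v_\pm(0,T)|/|v_\pm(x,0)|$. Since $W$ maps $v_\pm(x,0)$ to $v_\pm(0,T)$ and $\det(v_-,v_+)=a$, Cramer's rule gives

$$
\max\rho_\pm\le\|W\|\le2\,\frac{|\varphi_-(x,0)|\,|\varphi_+(x,0)|}{|a|}\,\max\rho_\pm .
$$

By Lemma 2, $\varepsilon$ times the logarithm of the fraction tends to zero in $L^1_{\rm loc}$. By Lemma 2 and (6),

$$
\varepsilon\log\rho_-\to d_-+h+P_x,\qquad \varepsilon\log\rho_+\to d_+-h-P_x .
$$

Thus $\varepsilon\log\|W\|\to\Lambda_x$ in $L^1_{\rm loc}$. ∎

We also need a locality principle. If $f_1,f_2$ are locally differences of bounded subharmonic functions, then, as measures,

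$$
\begin{aligned}
\Delta\max\{f_1,f_2\}&=\Delta f_1&&\text{on }\{f_1>f_2\},\\
\Delta\max\{f_1,f_2\}&\ge\Delta f_1&&\text{on }\{f_1\ge f_2\}.
\end{aligned} \tag{10}
$$

For bounded subharmonic functions, the first line is the one-variable case of a theorem of Bedford and Taylor [18]. The second follows by replacing $f_1$ with $f_1+c$ and letting $c\downarrow0$. The case of differences reduces to this one by adding a common subharmonic function.

**Lemma 4.** *We have $d_\pm\le G\mu$ almost everywhere.*

*Proof.* Let $D=\max\{d_-,d_+\}$. We show that $-\Delta D\le2\pi\mu$. Off the axis both $d_\pm$ are subharmonic, so only the axis needs attention.

*The time constraint.* We have $\Lambda_0\le D+|h|$, with equality on the axis. Apply (10) with $f_1=\Lambda_0$ and $f_2=D+|h|$. It gives $\Delta(D+|h|)\ge0$ on the axis, that is,

$$
-\Delta D\le4T\eta\,d\eta . \tag{11}
$$

*The well constraint.* Fix $x<0$, and consider the part of the axis where $\eta>\min_{[x,0]}A$. There $h=0$ and $P_x>0$. By (6), $\Delta P_x=2\pi\nu_{(x,0)}$.

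On the subset where $d_+>d_-$, (10) gives $\Delta D=\Delta d_+=\Delta\Lambda_0\ge0$.

On the subset where $d_-\ge d_+$, the first entry of $\Lambda_x$ is strictly larger than the second. Hence

$$
\Delta D\ge\Delta d_-=\Delta\Lambda_x-\Delta P_x\ge-2\pi\nu_{(x,0)} .
$$

By (11), the positive part of $-\Delta D$ has a density $2\pi\tilde\mu$ on the axis. We have shown that, for almost every $\eta$,

$$
\tilde\mu(\eta)\le\nu_{(x,0)}(\eta)\quad\text{for all rational }x<0\text{ with }\min_{[x,0]}A<\eta .
$$

If $\eta>A(0)$, letting $x\uparrow0$ gives $\tilde\mu(\eta)=0$. Suppose $\eta<A(0)$. Unless $\eta$ is one of the countably many local minimum values of $A$, we may let $x\uparrow x_-(\eta)$. Since $\nu(\eta)<\infty$ almost everywhere, this gives $\tilde\mu\le2\eta\tau_-/\pi$. The same argument with $x>0$ gives $\tilde\mu\le2\eta\tau_+/\pi$. With (11), we conclude that $\tilde\mu\le\mu$.

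Thus $D-G\mu$ agrees almost everywhere with a subharmonic function. It is bounded above by the Green potential $G\nu$, and every subharmonic minorant of a Green potential is nonpositive. ∎

*Proof of part (a).* By Lemma 4, $w_-+w_+\ge G\nu-2G\mu$. For almost every $r>A_0$, (4)–(6) give

$$
\liminf I_r\big((u_-+u_+)(0,T)\big)\ge\frac{M-m}{2}. \tag{12}
$$

By (9),

$$
\frac12\int_{|x|>\delta}|q^\varepsilon(x,T)|^2dx\ge I_r\big(u_-(-\delta,T)+u_+(\delta,T)\big)\ge I_r\big((u_-+u_+)(0,T)\big)-4\delta r^2 .
$$

Combining this with (12) and letting $r\downarrow A_0$ proves the mass bound.

For $|x|\le\delta$, (9) also gives $(u_-+u_+)(x,T)\ge(u_-+u_+)(0,T)-2\delta\eta$. Lemma 1 and (12) now prove the height bound. The original sequence was arbitrary, so both bounds hold for the whole family. ∎

*Proof of the criterion for complete implosion.* We have $m=4\int\eta\,(2\mu)\,d\eta$ and $M=4\int\eta\nu\,d\eta$. Moreover,

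$$
2\mu\le\frac{2\eta}\pi(\tau_-+\tau_+)\le\nu .
$$

So $m=M$ exactly when, for almost every $\eta<A_0$, the set $\{A>\eta\}$ consists of the well alone and $\tau_-=\tau_+\le T$. The first condition says that $A$ is nonincreasing on each side away from $0$. Given this, $\tau_-=\tau_+$ means $\nu_-=\nu_+$. By Abel inversion, $\nu_\pm$ determines the distribution function of $A$ on the corresponding half-line. Hence $\nu_-=\nu_+$ holds exactly when $A$ is even. ∎

## VI. Calculation of optimal solutions for general profiles

We keep $x_0=0$. The plan is to choose a multi-soliton that is positive at time $0$, and whose norming constants at time $T$ are the values of a controlled rational function.

Until Sec. VI E, assume that $A$ has compact support and that $A^2$ is piecewise linear with nonzero slopes on $\{A>0\}$. Then $\nu(\eta)\le C\eta$.

### A. Positive multi-solitons

Take finitely many distinct numbers $\eta_j>0$ and constants $b_j\ne0$. There is a reflectionless Schwartz solution of (1) with [17]

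$$
a=\prod_j\frac{\lambda-i\eta_j}{\lambda+i\eta_j},\qquad 
\varphi_-=b_je^{2i\theta/\varepsilon}\varphi_+\ \text{ at }\lambda=i\eta_j,\qquad 
M^\varepsilon=4\varepsilon\sum_j\eta_j. \tag{13}
$$

Let $n_j$ be the number of $k$ with $\eta_k>\eta_j$, and suppose that

$$
b_j=-(-1)^{n_j}|b_j| . \tag{14}
$$

Write $G_{jk}=G(i\eta_j,i\eta_k)$. Define a positive vector $e$ and a matrix $K$ by

$$
e_j^2=2\eta_j|b_j|\exp\Big(\sum_{k\ne j}G_{jk}-\frac{2\eta_jx}\varepsilon\Big),\qquad K_{jk}=\frac{e_je_k}{\eta_j+\eta_k}.
$$

The matrix $K$ is positive definite, being the Gram matrix of the functions $e_je^{-\eta_js}$ in $L^2(0,\infty)$.

**Lemma 5.** *Under (14), $0<q(x,0)\le2\max\eta_j$ and*

$$
\int_x^\infty q(s,0)\,ds=2\varepsilon\operatorname{tr}\arctan K(x). \tag{15}
$$

*Proof.* At $t=0$, partial fractions and the conjugation symmetry of (7) give

$$
\frac{\varphi_-(\lambda)}{a(\lambda)}
=\begin{pmatrix}\overline{\varphi_{+,2}(\bar\lambda)}\\-\overline{\varphi_{+,1}(\bar\lambda)}\end{pmatrix}
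=\begin{pmatrix}1\\0\end{pmatrix}-i\sum_j\frac{e_j^2\,\varphi_+(i\eta_j)}{\lambda-i\eta_j}.
$$

Evaluating at $\lambda=-i\eta_k$ shows that the vector $(e_j\varphi_{+,2}(i\eta_j))_j$ equals $(1+K^2)^{-1}e$. By (8),

$$
q(x,0)=2e^{\mathsf T}(1+K^2)^{-1}e>0 .
$$

With $H=\operatorname{diag}(\eta_j)$ we have $-\varepsilon K_x=HK+KH=ee^{\mathsf T}$. This proves (15).

Now use an orthonormal eigenbasis of $K$, with eigenvalues $\kappa_n$, and let $\hat e_n$ be the components of $e$. In this basis $H_{ln}=\hat e_l\hat e_n/(\kappa_l+\kappa_n)$. Put $y_n=\hat e_n(1+\kappa_n^2)^{-1/2}$. Since $\kappa_l+\kappa_n\le\sqrt{1+\kappa_l^2}\sqrt{1+\kappa_n^2}$,

$$
|y|^4\le y^{\mathsf T}Hy\le|y|^2\max\eta_j .
$$

Therefore $q=2|y|^2\le2\max\eta_j$. ∎

### B. Choice of the scattering data

On the phase space of pairs $(s,\eta)$, consider the finite measure

$$
d\varpi=\frac{\eta\,\mathbf 1_{0<\eta<A(s)}}{\pi\sqrt{A(s)^2-\eta^2}}\,ds\,d\eta ,
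$$

whose $\eta$-marginal is $\nu$. Put

$$
\Pi(s,\eta)=\int_0^s\sqrt{(\eta^2-A(s')^2)_+}\,ds' .
$$

Split $\varpi=\varpi_0+\varpi_-+\varpi_+$ as follows. On the part of the well with $\pm s>0$, let

$$
\varpi_0=\frac{\min\{T,\tau_-,\tau_+\}}{\tau_\pm}\,\varpi ,
$$

and let $\varpi_0=0$ elsewhere. Let $\varpi_\pm$ be the remainder on $\pm s>0$. The three marginals are $2\mu$, $\nu_--\mu$ and $\nu_+-\mu$. Also, $\Pi=0$ almost everywhere with respect to $\varpi_0$.

Choose points $(s_j,\eta_j)$ in a fixed bounded set, indexed by $S=S_0\cup S_-\cup S_+$, with three properties.

1. For $\iota\in\{0,-,+\}$, the measures $\varepsilon\sum_{j\in S_\iota}\delta_{(s_j,\eta_j)}$ converge weakly to $\varpi_\iota$. Moreover $\pm s_j>0$ on $S_\pm$.
2. The $\eta_j$ lie in $(0,A_0)$, at distance at least $c\varepsilon$ from each other and from the endpoints.
3. The $\eta_j$ with $j\in S_0$ belong to the lattice $2T\eta^2/\varepsilon=\pi\ell$, $\ell\in\mathbb N$. They occur in complete pairs $\ell=2n-1,\,2n$.

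Such a choice exists. The lattice has spacing at least a constant times $\varepsilon$, and its limiting density is $4T\eta/\pi\ge2\mu$. Divide $(0,A_0)$ into intervals whose length tends to zero slowly, and keep the required number of pairs in each. Since $\nu$ is bounded, the other $\eta_j$ fit on a grid of spacing $c\varepsilon$ away from the lattice, if $c$ is small. Finally assign the labels $s_j$ according to $\varpi_\iota$. Note that $|S|=O(1/\varepsilon)$.

Write $\Pi_j=\Pi(s_j,\eta_j)$. For $j\in S_\pm$, take complex numbers $z_j$ with

$$
|z_j-\eta_j|=\varepsilon^4e^{-2|\Pi_j|/\varepsilon}.
$$

Define Blaschke products and norming constants by

$$
\beta_\pm(\lambda)=\prod_{k\in S_\pm}\frac{\lambda-iz_k}{\lambda+i\bar z_k},\qquad 
b_j=-\frac{\beta_-(i\eta_j)}{\beta_+(i\eta_j)}\,e^{2iT\eta_j^2/\varepsilon}\quad(j\in S). \tag{16}
$$

We claim that (14) can be arranged exactly. First replace $z_k$ by $\eta_k$ in all factors with $k\neq j$. For $j\in S_0$, the quotient in (16) then has one negative factor for each point of $S_-\cup S_+$ above $\eta_j$. By property 3, the exponential equals $-1$ raised to the number of points of $S_0$ above $\eta_j$. Thus $b_j$ has the required sign. For $j\in S_\pm$, we can give $b_j$ any phase by choosing $\arg(\eta_j-z_j)$.

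Restoring the $z_k$ changes each phase by $O(|S|\varepsilon^3)=O(\varepsilon^2)$. To remove these errors, introduce parameters $\mathbf t\in[-1,1]^S$. For $j\in S_0$, move $\eta_j$ so that $2T\eta_j^2/\varepsilon$ increases by $\varepsilon t_j$. This displacement is $O(\varepsilon^{3/2})$, so properties 1 and 2 persist. For $j\in S_\pm$, rotate $\eta_j-z_j$ through the angle $\mp\varepsilon t_j$.

The phase error of $b_j$ is then $\varepsilon t_j+r_j(\mathbf t)$, where $r_j$ is continuous and $O(\varepsilon^2)$. The map $\mathbf t\mapsto-\mathbf r(\mathbf t)/\varepsilon$ sends the cube into itself. By Brouwer's theorem it has a fixed point, at which (14) holds. We use this choice from now on.

### C. Convergence at $t=0$

Fix $x$. For $\Omega\subset S$, Cauchy's determinant formula gives the principal minor

$$
\log\det K_\Omega=\sum_{j\in\Omega,\ k\notin\Omega}G_{jk}+\sum_{j\in\Omega}\Big(\log|b_j|-\frac{2x\eta_j}\varepsilon\Big).
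$$

By (16), uniformly in $j$,

$$
\log|b_j|=\sum_{k\in S_+\setminus\{j\}}G_{jk}-\sum_{k\in S_-\setminus\{j\}}G_{jk}+\frac{2\Pi_j}{\varepsilon}\mathbf 1_{j\notin S_0}+O\Big(\log\frac1\varepsilon\Big).
$$

We also have $\varepsilon\sum_{j\in S_0}|\Pi_j|\to0$. By the separation of the points,

$$
\varepsilon^2\sum_{0<|\eta_j-\eta_k|<\delta}G_{jk}\le C\delta\log(1/\delta)\quad\text{for small }\delta,
$$

so the logarithmic singularity does not obstruct passage to the limit. Consequently, whenever $\varepsilon\sum_{j\in\Omega}\delta_{(s_j,\eta_j)}\to\psi$ weakly, we have $0\le\psi\le\varpi$ and

$$
\varepsilon^2\log\det K_\Omega\to\mathcal J(\psi):=\langle\psi,2\nu_+-\psi\rangle_G+2\int(\Pi-x\eta)\,d\psi. \tag{17}
$$

Here $\langle\cdot,\cdot\rangle_G$ is the mutual Green energy of the $\eta$-marginals.

Let $\psi_x$ be the restriction of $\varpi$ to $s>x$. It is the limit obtained from $\Omega=\{j:s_j>x\}$. By (6), $G(\nu_+-\nu_{(x,\infty)})(i\eta)=x\eta-\Pi(x,\eta)$. Hence

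$$
\mathcal J(\psi)-\mathcal J(\psi_x)=2\int\big(\Pi(s,\eta)-\Pi(x,\eta)\big)\,d(\psi-\psi_x)-\langle\psi-\psi_x,\psi-\psi_x\rangle_G .
$$

The integral is nonpositive, because $\Pi$ is nondecreasing in $s$, while $\psi-\psi_x$ is nonpositive for $s>x$ and nonnegative for $s<x$. The Green energy is strictly positive definite. Thus $\psi_x$ maximizes $\mathcal J$, and every maximizer has the same $\eta$-marginal. In particular, every maximizer has total mass $\pi^{-1}\int_x^\infty A$.

For $\sigma\in\{\varepsilon,1/\varepsilon\}$, let $k_\sigma$ be the number of eigenvalues of $K$ exceeding $1/\sigma$. Sums of principal minors are elementary symmetric functions of the eigenvalues, so

$$
\sum_{|\Omega|=k_\sigma}\sigma^{k_\sigma}\det K_\Omega
\ge\prod_{\sigma\kappa_n>1}\sigma\kappa_n
\ge2^{-|S|}\det(1+\sigma K)
\ge2^{-|S|}\max_\Omega\sigma^{|\Omega|}\det K_\Omega .
$$

The left side has at most $2^{|S|}$ terms. Some set of cardinality $k_\sigma$ therefore maximizes $\varepsilon^2\log\det K_\Omega$ up to $O(\varepsilon\log(1/\varepsilon))$. By (17), every weak limit of the measures of these sets maximizes $\mathcal J$. It follows that

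$$
\varepsilon k_\sigma\to\frac1\pi\int_x^\infty A\qquad\text{for both values of }\sigma .
$$

Only $o(1/\varepsilon)$ eigenvalues lie between $\varepsilon$ and $1/\varepsilon$. Formula (15) now gives $\int_x^\infty q_0^\varepsilon\to\int_x^\infty A$ for every $x$.

By (13) and (6), $M^\varepsilon\to M$. So $q_0^\varepsilon\to A$ weakly in $L^2$ with convergence of norms, and hence strongly. Lemma 5 gives $0<q_0^\varepsilon\le2A_0$, so the convergence also holds in $L^4$.

Finally, $\int\eta^3\nu\,d\eta=\frac3{16}\int A^4$, and the trace formula (A2) gives

$$
\varepsilon^2\|\partial_xq_0^\varepsilon\|_2^2=\|q_0^\varepsilon\|_4^4-\frac{16}3\varepsilon\sum_j\eta_j^3\to0 .
$$

### D. Implosion at $t=T$

At time $T$, consider the vector

$$
f=\beta_+\varphi_-+\beta_-e^{2i\lambda x/\varepsilon}\varphi_+ .
$$

By (13) and (16), it vanishes at every zero $i\eta_j$ of $a$. On $\mathbb R$ the vectors $\varphi_\pm$ are orthonormal, since $|a|=1$ there, and so $|f|=\sqrt2$. For $x\ge0$, the quotient $f/a$ is bounded and analytic in $\mathbb C^+$. The maximum principle gives

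$$
|f|\le\sqrt2\,|a|\qquad(x\ge0). \tag{18}
$$

*Mass.* Fix $x>0$. On $|\lambda|=r>A_0$ we have

$$
u=\varepsilon\sum_jG(\lambda,i\eta_j)\le\frac{M^\varepsilon\eta}{2(r-A_0)^2}.
$$

Choose $r>2A_0$, independent of $\varepsilon$, so large that $u\le2x\eta$ on this semicircle. There (18) gives $|\beta_+||\varphi_-|\le3|a|$, that is,

$$
u_-\ge u+\varepsilon\log|\beta_+|-\varepsilon\log3 .
$$

Apply $I_r$ and use (4) and (9). The result is

$$
\int_x^\infty|q^\varepsilon(s,T)|^2ds\le4\varepsilon\sum_{j\in S_+}\eta_j+o(1).
$$

For $x<0$, the same argument applied to $e^{-2i\lambda x/\varepsilon}f$ bounds the mass to the left of $x$ by $4\varepsilon\sum_{j\in S_-}\eta_j+o(1)$. Thus, for each $\delta>0$,

$$
\liminf\int_{|x|\le\delta}|q^\varepsilon(x,T)|^2dx\ge\lim4\varepsilon\sum_{j\in S_0}\eta_j=m. \tag{19}
$$

*Height.* At $x=0$, (18) gives $|f_1f_2/a^2|\le1$. By (8), as $\lambda=iy\to i\infty$,

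$$
\frac{f_1f_2}{a^2}=1+\frac1y\Big(\frac{M^\varepsilon}{2\varepsilon}-2\sum_{k\in S_-\cup S_+}\operatorname{Re}z_k-\operatorname{Re}q^\varepsilon(0,T)\Big)+O(y^{-2}).
$$

The bracket must be nonpositive. Using (13), we obtain

$$
\liminf\varepsilon\operatorname{Re}q^\varepsilon(0,T)\ge\lim2\varepsilon\sum_{j\in S_0}\eta_j=\frac m2. \tag{20}
$$

### E. Removal of the extra assumption

Let $A$ be any profile. Choose profiles $A^{(n)}\le A_0$ of the special type above, converging to $A$ in $L^2$ and locally uniformly.

For fixed $\eta<A(0)$, each compact subinterval of the well of $A$ eventually lies in the well of $A^{(n)}$. Hence $\liminf\tau_\pm^{(n)}\ge\tau_\pm$, and Fatou's lemma gives $\liminf m^{(n)}\ge m$.

Apply the construction to $A^{(n)}$, with $n=n(\varepsilon)\to\infty$ sufficiently slowly, and put $\delta_\varepsilon=1/n(\varepsilon)$. The resulting data have the properties stated in (b). They satisfy (20), and (19) with $\delta=\delta_\varepsilon$. Part (a) supplies the opposite inequalities. This completes the proof of the Theorem. ∎

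## VII. Suggestions and conclusions

Formula (3) gives the worst case for the implosion of a condensate that starts almost at rest with a known profile. At each level $\eta$, the contribution to the spike is limited by the available time and by the shorter travel time in the well. Section VI also gives one answer to the design question raised in [1], since it specifies scattering data that produce the largest possible spike at a chosen place and time.

The optimal perturbations depend on $\varepsilon$, $x_0$ and $T$, and they are finely tuned. The Theorem therefore does not contradict the asymptotics of [1,4] for fixed analytic data, and it does not describe typical noise. We have not determined how fast the perturbations can tend to zero, nor the fine shape of the spike. The failure of criterion (2) is proved within the one-dimensional model, and does not by itself imply three-dimensional collapse. An extension of (3) to a nonuniform initial velocity remains open.

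## Appendix: Some energy estimates

Suppose that $a$ has only simple zeros $\lambda_j\in\mathbb C^+$ and no real zeros. With $\Gamma=-\log|a|^2$ on $\mathbb R$, the trace formulas [17] are

$$
M^\varepsilon=4\varepsilon\sum_j\operatorname{Im}\lambda_j+\frac\varepsilon\pi\int\Gamma\,d\xi, \tag{A1}
$$

$$
\varepsilon^2\|q_x\|_2^2-\|q\|_4^4=\frac{16\varepsilon}3\sum_j\operatorname{Im}(\lambda_j^3)+\frac{4\varepsilon}\pi\int\xi^2\Gamma\,d\xi. \tag{A2}
$$

The Zakharov–Shabat operator differs from a self-adjoint operator by a term of norm $\|q_0\|_\infty$. Hence $\operatorname{Im}\lambda_j\le\|q_0\|_\infty$, and $\operatorname{Im}(\lambda_j^3)\ge-\|q_0\|_\infty^2\operatorname{Im}\lambda_j$.

For a family near $A$, (A1) and (A2) then give $\varepsilon\int(1+\xi^2)\Gamma\,d\xi\le C$. Since $|b|^2\le\Gamma$, the Cauchy–Schwarz inequality yields

$$
B\le\frac1\pi\int\sqrt\Gamma\,d\xi\le C\varepsilon^{-1/2}.
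$$

Potentials with the assumed property are dense in the Schwartz class [19], and $a(\xi)$ depends continuously on the potential. Fatou's lemma extends the bound to all Schwartz data. Thus $\varepsilon B\to0$.

It remains to prove the two estimates for criterion (2) stated in Sec. III. For the solutions in (b), formula (A2) shows that $\varepsilon\|q_x\|_2\le\|q\|_4^2$ at all times. Therefore

$$
|q(x_0,T)|^3\le\frac32\int|q|^2|q_x|\,dx\le\frac{3}{2\varepsilon}\|q(T)\|_4^4,
$$

and so $\liminf\varepsilon^2\|q^\varepsilon(T)\|_4^4\ge m^3/12$.

For any family near $A$, conservation of energy gives $\varepsilon^2\|q_x\|_2^2\le\|q\|_4^4+C$. Combined with $\|q\|_4^4\le(M^\varepsilon)^{3/2}\|q_x\|_2$, this yields $\varepsilon^2\|q\|_4^4\le M^3+o(1)$, uniformly in time.
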